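\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}

\title{A short proof of shellability for the poset of proper divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bolognini, Macchia, Ventura and Welker proved that the poset
$P(a_1,\ldots,a_n)$ of proper divisibility has a shellable order complex and a
$\mathrm{CL}$-shellable order dual. We verify the first statement directly from
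the definition of a shelling. For the second, we show that labeling each cover
relation by a total degree, with a sign, is an $\mathrm{EL}$-labeling of the
dual. For $n=2$ the labeling yields a product formula for the generating
function of the Betti numbers, from which the known results on homology and
Euler characteristic follow by extracting coefficients.
\end{abstract}

\maketitle

\section{Introduction}

This note is about monomials in $n$ variables, identified with their exponent
vectors and ordered by proper divisibility. For distinct $p,q\in\NN^n$ we write
$q<p$ if each coordinate satisfies $q_i<p_i$ or $q_i=p_i=0$. Given
$\ba=(a_1,\ldots,a_n)\in\NN^n$, the \textit{poset of proper divisibility} is
\[
P(\ba)=\{p\in\NN^n : p\le \ba\}.
\]
Its least element is $0$ and its greatest element is $\ba$. The chains that
avoid these two elements are the faces of the \textit{order complex}
$\Delta(P(\ba))$. This complex need not be pure, and shellability is meant in
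the non-pure sense of Bj\"orner and Wachs \cite{BW96,BW97}. Our aim is a simple
proof of the main theorem of Bolognini, Macchia, Ventura and Welker
\cite[Thm.~1.1]{BMVW}.

\begin{theorem}\label{T.shellable}
Let $\ba\in\NN^n$. Then $\Delta(P(\ba))$ is shellable. Consequently it has the
homotopy type of a wedge of spheres, and its integral homology has no torsion.
\end{theorem}

In \cite{BMVW} this is deduced from the stronger statement that the order dual
$P(\ba)^*$ is $\mathrm{CL}$-shellable \cite[Thm.~2.2]{BMVW}. We recover that
statement too, in an explicit form. For $p\in\NN^n$ set
\[
|p|=p_1+\cdots+p_n,\qquad
\sigma(p)=\big(\max\{p_1-1,0\},\ldots,\max\{p_n-1,0\}\big).
\]
We write $p\to q$ if $p$ covers $q$ with respect to $<$. Thus arrows point
upwards in $P(\ba)^*$.

\begin{theorem}\label{T.EL}
For every $\ba\in\NN^n$, the rule
\[
\lambda(p\to q)=
\begin{cases}
-|p| & \text{if } q=\sigma(p),\\
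+|p| & \text{otherwise}
\end{cases}
\]
defines an $\mathrm{EL}$-labeling of $P(\ba)^*$. In particular, $P(\ba)^*$ is
$\mathrm{CL}$-shellable.
\end{theorem}

A $\mathrm{CL}$-shellable poset has a recursive atom ordering
\cite[Thm.~5.11]{BW96} and a vertex decomposable order complex
\cite[Thm.~11.6]{BW97}, so these conclusions of \cite{BMVW} are included.

The only earlier proof of Theorem \ref{T.shellable} that we know is the original
one. It orders atoms by the dual lexicographic order and checks the axioms of a
recursive atom ordering by induction on both $n$ and the length. This involves
describing cover relations in coordinates and constructing an intermediate atom
in two cases. Shellability then comes from the general theory of
\cite{BW96,BW97}. We keep one ingredient of that proof: $\sigma(p)$ is the first
atom in the ordering of \cite{BMVW}, and the property in our Lemma \ref{L.key}
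is observed there, for cover relations, while checking the first axiom. Our
point is that this property alone suffices. Theorems \ref{T.shellable} and
\ref{T.EL} each follow from it in a few lines, independently of one another, and
no theorem about shellability is needed to verify the shelling or the labeling.

The closest relative of our argument is the treatment by Wachs
\cite[Prop.~10, Thm.~11, Cor.~12]{W99} of interval orders, which Billera and
Myers \cite{BM} had shown to be shellable. There, too, one atom lies below all
the elements that lie above any other atom. These results do not apply to
$P(\ba)$: the mutually incomparable chains $(1,0)<(2,0)$ and $(0,1)<(0,2)$ show
that $P(3,3)$ is not an interval order. Signed labels are a familiar device, see
for instance \cite[Sec.~8]{BW97}. Finally, Li \cite[Lemma~1.1]{Li} turns
recursive atom orderings that do not depend on roots into
$\mathrm{EL}$-labelings with values in a poset. Hence the interest of Theorem
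\ref{T.EL} lies in the formula and its direct proof, more than in
$\mathrm{EL}$-shellability as such.

The labeling also shortens the computations for $n=2$, where we write $(a,b)$
for $\ba$. For $\ba\ne0$, let $\beta_i(\ba)$ be the rank of
$\widetilde H_i(\Delta(P(\ba));\ZZ)$.

\begin{theorem}\label{T.series}
Let $U=u/(1-u)$ and $V=v/(1-v)$. For every $i\ge0$,
\[
\sum_{a,b\ge2}\beta_i(a,b)\,u^av^b=2(uv)^{i+2}(1+U+V)(U+V)^i.
\]
\end{theorem}

The note is organized as follows. Section \ref{S.shell} contains the complete
proofs of Theorems \ref{T.shellable} and \ref{T.EL}. The other two sections are
applications. In Section \ref{S.homology} we prove Theorem \ref{T.series} and
read off the rank formula and the persistence property
\cite[Thm.~1.3, Prop.~1.4]{BMVW}. In Section \ref{S.Euler} we derive the formula
for the Euler characteristic \cite[Thm.~1.5]{BMVW}.

\section{Shellability and EL-Shellability}\label{S.shell}

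Let $\sqsubseteq$ be the coordinatewise order on $\NN^n$. The map $\sigma$
preserves $\sqsubseteq$, and the definition of $<$ can be restated as
\begin{equation}\label{Eq.order}
q<p\quad\Longleftrightarrow\quad p\ne0\ \text{ and }\ q\sqsubseteq\sigma(p).
\end{equation}

\begin{lemma}\label{L.key}
If $r<q<p$, then $r<\sigma(p)$. Moreover, $p\to\sigma(p)$ for every $p\neq0$.
\end{lemma}

\begin{proof}
By \eqref{Eq.order} we have $0\ne q\sqsubseteq\sigma(p)$. Hence
$\sigma(p)\neq0$ and $r\sqsubseteq\sigma(q)\sqsubseteq\sigma(\sigma(p))$, which
means $r<\sigma(p)$. If $p\ne0$, then $\sigma(p)<p$ by \eqref{Eq.order}, and the
first claim with $r=\sigma(p)$ shows that nothing lies in between.
\end{proof}

We use the definition of a shelling in the following standard form
\cite[Sec.~2]{BW96}.

\begin{definition}
A \textit{shelling} of a simplicial complex is a linear order of its facets such
that, whenever $G$ precedes $F$, there is a vertex $x\in F\setminus G$ for which
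$F\setminus\{x\}$ is contained in a facet preceding $F$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{T.shellable}]
We use induction on $|\ba|$. The complex $\{\emptyset\}$ is shellable, so assume
that $\Delta(P(\ba))$ has a vertex. Group its facets by their largest element
$q$, where $\ba\to q$. The group of $q$ consists of the facets of
$\Delta(P(q))$ with $q$ adjoined, and we order it by a shelling of
$\Delta(P(q))$. List the group of $\sigma(\ba)$ first, followed by the other
groups in any order.

Let $G$ precede $F$, and let $q$ be the largest element of $F$. If $q\in G$,
then $F$ and $G$ are in the same group, and the shelling of $\Delta(P(q))$
provides $x$. If $q\notin G$, then $F$ is not in the first group. By Lemma
\ref{L.key}, all elements of $F\setminus\{q\}$ are smaller than $\sigma(\ba)$.
So $F\setminus\{q\}$ is contained in a facet of the first group, and we take
$x=q$.

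The remaining assertions hold for every shellable complex
\cite[Thm.~4.1]{BW96}.
\end{proof}

We turn to the labeling, and first recall the notion involved
\cite[Sec.~5]{BW96}.

\begin{definition}
Let the cover relations of a finite bounded poset be labeled by integers. A
saturated chain is \textit{rising} if its labels, read upwards, increase
strictly, and \textit{falling} if they decrease weakly. The labeling is an
\textit{$\mathrm{EL}$-labeling} if each interval has exactly one rising maximal
chain, and the label sequence of this chain is lexicographically smaller than
that of every other maximal chain of the interval.
\end{definition}

A $\mathrm{CL}$-labeling is defined likewise, except that a label may depend on
the chain by which the cover relation is reached. So every
$\mathrm{EL}$-labeling is a $\mathrm{CL}$-labeling.

\begin{proof}[Proof of Theorem \ref{T.EL}]
If $p\to q\to r$, then $|p|>|q|$, so the sign of the first label decides which
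of the two labels is larger:
\begin{equation}\label{Eq.ascent}
\begin{aligned}
\lambda(p\to q)&<\lambda(q\to r) &&\text{if } q=\sigma(p),\\
\lambda(p\to q)&>\lambda(q\to r) &&\text{if } q\ne\sigma(p).
\end{aligned}
\end{equation}
Now fix any $r<p$ in $P(\ba)$. The iterates $\sigma^k(p)$ are eventually $0$, so
there is a largest $k\ge0$ with $r<\sigma^k(p)$. By Lemma \ref{L.key}, an
element strictly between $r$ and $\sigma^k(p)$ would force $r<\sigma^{k+1}(p)$.
Hence
\[
m:\ p\to\sigma(p)\to\cdots\to\sigma^k(p)\to r
\]
is a saturated chain, and it is rising by \eqref{Eq.ascent}.

Any other saturated chain $m'$ from $p$ to $r$ first leaves $m$ at some
$q=\sigma^j(p)$, and $j<k$ because $\sigma^k(p)$ covers $r$. At this step $m'$
has label $+|q|$ while $m$ has label $-|q|$, so $m'$ is lexicographically
larger. The step is not the last one of $m'$, since $r<\sigma(q)<q$. Therefore
$m'$ is not rising, by \eqref{Eq.ascent}.
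\end{proof}

\begin{example}
The poset $P(2,3)^*$ has four maximal chains, with the following labels.
\[
\begin{array}{l|l}
(2,3)\to(1,2)\to(0,1)\to(0,0) & -5,\,-3,\,-1\\
(2,3)\to(0,2)\to(0,1)\to(0,0) & +5,\,-2,\,-1\\
(2,3)\to(1,1)\to(0,0) & +5,\,-2\\
(2,3)\to(1,0)\to(0,0) & +5,\,-1
\end{array}
\]
The first chain is rising and the last two are falling.
\end{example}

\section{Betti numbers of the order complex of $P(a,b)$}\label{S.homology}

We start with a recursion that is valid for all $n$. It is the analogue of
\cite[Cor.~12]{W99}; for $n=2$ compare \cite[Lemma~3.2]{BMVW}. Its initial
values are $\beta_{-1}(q)=1$ if $q\to0$, and $\beta_{-1}(q)=0$ for all other
$q\neq0$.

\begin{proposition}\label{P.recursion}
For $\ba\ne0$ and $i\ge0$,
\[
\beta_i(\ba)=\sum_{\ba\to q,\ q\ne\sigma(\ba)}\beta_{i-1}(q).
\]
\end{proposition}

\begin{proof}
The index $q=0$ does not occur, since $\ba\to0$ implies $\sigma(\ba)=0$. For an
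$\mathrm{EL}$-labeled poset, the rank of $\widetilde H_i$ of the order complex
is the number of falling maximal chains with $i+2$ steps
\cite[Thm.~5.9]{BW96}. By \eqref{Eq.ascent}, a chain $\ba\to q\to\cdots\to0$
with at least two steps is falling exactly when $q\ne\sigma(\ba)$ and its part
from $q$ to $0$ is falling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.series}]
Call the left-hand side $B_i$, and let $a,b\ge2$. By Lemma \ref{L.key}, the
element $(a,b)$ covers $q$ if and only if $q<(a,b)$ and $q\nless(a-1,b-1)$. So,
by \eqref{Eq.order}, the sum in Proposition \ref{P.recursion} runs over
\begin{equation}\label{Eq.list}
(a-1,b-k)\ \text{ for } 2\le k\le b,\qquad (a-k,b-1)\ \text{ for } 2\le k\le a.
\end{equation}
The elements covering $0$ are $(1,0)$, $(0,1)$ and $(1,1)$. Exactly two of them
occur in \eqref{Eq.list} if $\min\{a,b\}=2$, and none occurs otherwise. Thus
$B_0=2u^2v^2(1+U+V)$.

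Let $i\ge1$. If a coordinate of $q$ is at most $1$, then $P(q)$ is a chain and
$\beta_{i-1}(q)=0$. Any other $q$ occurs in \eqref{Eq.list} precisely when
$(a,b)-q$ equals $(1,k)$ or $(k,1)$ for some $k\ge2$. Therefore
\[
B_i=B_{i-1}\sum_{k\ge2}(uv^k+u^kv)=uv(U+V)B_{i-1}.\qedhere
\]
\end{proof}

From now on $\binom{-1}{-1}=1$, and every other $\binom mk$ is zero unless
$0\le k\le m$. With square brackets denoting coefficients, we have for
$m,t\ge0$
\begin{equation}\label{Eq.coeff}
[u^m]\,U^t=[v^m]\,V^t=\binom{m-1}{t-1},\qquad [v^m]\,(1+V)V^t=\binom mt.
\end{equation}

\begin{corollary}[{\cite[Thm.~1.3]{BMVW}}]
Suppose $2\le a\le b$. If $i>a-2$, then $\beta_i(a,b)=0$. If $0\le i\le a-2$,
then
\[
\beta_i(a,b)=2\sum_{t=0}^i\binom{a-3-i}{t-1}
\left[\binom it\binom{b-2-i}{i-t}+\binom i{t-1}\binom{b-3-i}{i-t}\right].
\]
\end{corollary}

\begin{proof}
By Theorem \ref{T.series}, $\beta_i(a,b)$ is twice the coefficient of
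$u^{a-2-i}v^{b-2-i}$ in
\[
(1+U+V)(U+V)^i=U^{i+1}+\sum_{t=0}^iU^t
\left[\binom it(1+V)V^{i-t}+\binom i{t-1}V^{i-t+1}\right].
\]
This coefficient is zero for $i>a-2$. Otherwise apply \eqref{Eq.coeff}, noting
that $U^{i+1}$ does not contribute because $a\le b$.
\end{proof}

The next statement combines \cite[Prop.~1.4, Prop.~3.5]{BMVW} with the second
assertion of \cite[Cor.~3.9]{BMVW}.

\begin{corollary}
Suppose $2\le a\le b$. The non-reduced group $H_i(\Delta(P(a,b));\ZZ)$ is
non-zero if and only if
\[
0\le i\le\min\left\{a-2,\ \frac{a+b-4}{3}\right\}.
\]
\end{corollary}

\begin{proof}
The complex has a vertex, so $H_0\ne0$. Let $i\ge1$. The series
$(U+V)^i+(U+V)^{i+1}$ has no term of degree less than $i$, and both summands
have non-negative coefficients. Every monomial of degree $i$ occurs in the first
summand. Every monomial of larger degree is a product of $i+1\ge2$ positive
powers of single variables, so it occurs in the second. By Theorem
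\ref{T.series}, $\beta_i(a,b)\ne0$ if and only if $a-2-i\ge0$ and
$(a-2-i)+(b-2-i)\ge i$.
\end{proof}

\section{Reduced Euler characteristic of $\Delta(P(a,b))$}\label{S.Euler}

By Theorem \ref{T.series}, the alternating sum of the series $B_i$ is a
geometric series. Summing it gives our last result.

\begin{corollary}[{\cite[Thm.~1.5]{BMVW}}]
If $2\le a\le b$, then
\[
\widetilde\chi(\Delta(P(a,b)))=2\sum_{h=0}^{\lfloor a/2\rfloor-1}
(-1)^{a+h}\binom{a-2}{h}\binom{b-a}{a-2-2h}.
\]
\end{corollary}

\begin{proof}
Put $W=1+U+V$, so that $1-uv=(1-u)(1-v)W$. Then
\[
\sum_{a,b\ge2}\widetilde\chi(\Delta(P(a,b)))\,u^{a-2}v^{b-2}
=\frac{2W}{1+uv(W-1)}=\frac{2}{(1-u)(1-v)+uv}.
\]
Let $m=a-2$. The last denominator is $(1-v)-u(1-2v)$, and
$1-2v=(1-v)^2-v^2$. So the coefficient of $u^m$ is
\[
\frac{2(1-2v)^m}{(1-v)^{m+1}}
=2\sum_{h=0}^m(-1)^{m-h}\binom mh\,v^{2m-2h}(1-v)^{2h-m-1}.
\]
It remains to take the coefficient of $v^{b-2}$. A summand with $2h>m$ is a
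polynomial of degree $m-1<b-2$ and does not contribute. For $2h\le m$ we have
$v^{2m-2h}(1-v)^{2h-m-1}=v^m(1+V)V^{m-2h}$, in which $v^{b-2}$ has coefficient
$\binom{b-a}{m-2h}$ by \eqref{Eq.coeff}.
\end{proof}

\end{document}
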